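\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title{Extending actions of noncompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ageev and Repov\v s proved that an action of a compact group extends over every embedding of its orbit space into a hereditarily paracompact space. We show that a topological group has this property if and only if it is precompact. Nevertheless, for closed embeddings of metrizable or separable orbit spaces, we extend arbitrary actions of all locally compact groups and of all separable groups. If such a group is not precompact, then all its actions over a subspace of a metric space extend exactly when the subspace is locally closed.
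\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a topological group. Groups are Hausdorff, $G$-spaces are Tychonoff, and actions are jointly continuous. An {\it admissible diagram} $\X\stackrel{p}{\to}X\hookrightarrow Y$ consists of a $G$-space $\X$, its orbit projection $p$, and an embedding of the orbit space $X$ into a hereditarily paracompact Hausdorff space $Y$. The {\it problem of extending the action} (PEA) asks for a $G$-space $\Y$ with orbit space $Y$ and an equivariant embedding of $\X$ into $\Y$ which make the square
$$
\begin{array}{ccc}
\X&\hookrightarrow&\Y\\
p\downarrow&&\downarrow p\\
X&\hookrightarrow&Y
\end{array}
$$
commute. Such a $\Y$ is a {\it solution}. The problem is {\it closed} or {\it dense} if $X$ is closed or dense in $Y$.

For compact groups, the closed problem is due to Shchepin and the dense one to Zambakhidze and Smirnov. After Ageev's work on metric diagrams \cite{Ag1,Ag2}, Ageev and Repov\v s solved the closed problem in \cite[Theorems 1.4 and 1.5]{AR08}. The journal version \cite{AR10} covers dense embeddings as well.

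\begin{thm}[Ageev--Repov\v s]\label{AR}
If $G$ is compact, then every admissible diagram has a solution. If, in addition, $X$ is closed in $Y$ and both $\X$ and $Y$ are metrizable, then there is a metrizable solution.
\end{thm}

The closest result for noncompact groups is due to Antonyan \cite[Theorem 6.2]{An23}. It concerns a proper action of a locally compact group which preserves a compatible metric. If $X$ is closed in a metrizable space $Y$, this action extends to one of the same kind over a neighborhood of $X$. A proper extension over all of $Y$ need not exist, as the covering $\mathbb R\to S^1\subset D^2$ shows.

We consider arbitrary actions. Our first result finds all the groups for which the Ageev--Repov\v s theorem holds.

For a neighborhood $V$ of the unit $e\in G$, let $\cov(V)$ be the least cardinality of a set $P$ with $VP=G$. The group is {\it precompact} if all these numbers are finite, and {\it $\omega$-narrow} if they are all countable. Call a subset of $G$ {\it narrow} if, for every $V$, it is covered by countably many right translates of $V$. The group is {\it locally $\omega$-narrow} if $e$ has a narrow neighborhood. Separable groups and Lindel\"of groups are $\omega$-narrow, and all locally compact groups are locally $\omega$-narrow.

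\begin{thm}\label{main}
Let $G$ be any topological group. The PEA is solvable for all admissible diagrams if and only if $G$ is precompact. If $G$ is locally $\omega$-narrow, then the closed PEA is also solvable for all admissible diagrams if and only if $G$ is precompact.
\end{thm}

Thus even the closed problem is not always solvable for $G=\mathbb Z$ or $G=\mathbb R$. However, under mild restrictions on the spaces it needs neither compactness of the group nor properness of the action. Recall that metrizable and stratifiable spaces are semi-stratifiable. A $G$-space is {\it $G$-Tychonoff} if it embeds equivariantly into a compact $G$-space; for locally compact $G$ this is automatic \cite{Vr}.

\begin{thm}[On closed embeddings]\label{closed}
Let $G$ be locally $\omega$-narrow. The closed PEA is solvable for an admissible diagram in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is semi-stratifiable;
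\item[(b)] $X$ is separable;
\item[(c)] $\X$ is $G$-Tychonoff and has weight at most $2^{\aleph_0}$.
\end{enumerate}
If $G$ is $\omega$-narrow and $\X$, $Y$ are metrizable, then the closed PEA has a metrizable solution.
\end{thm}

Over a metrizable base we can describe exactly the embeddings over which all actions extend. For precompact groups these are all embeddings, by Theorem \ref{main}.

\begin{thm}[On metrizable bases]\label{metric}
Let $G$ be locally $\omega$-narrow and not precompact, and let $X$ be a subspace of a metrizable space $Y$. The PEA is solvable for every $G$-space with orbit space $X$ if and only if $X$ is locally closed in $Y$. If $G$ is $\omega$-narrow, the same equivalence holds for metrizable $G$-spaces and metrizable solutions.
\end{thm}

Cases (a) and (b) of Theorem \ref{closed} are proved for more groups. These include every group of density less than $\aleph_\omega$, every group with an open subgroup of infinite index, and every group with an unbounded continuous right-invariant pseudometric, such as a nonzero Banach space. We do not know whether (a), (b) and the second assertion of Theorem \ref{main} hold for all topological groups. The undecided groups have density at least $\aleph_\omega$.

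The precompact case is reduced to Theorem \ref{AR}. The other groups are treated without slices: a group which is not precompact has room, in the cases above, for a single orbit that approximates many prescribed orbits at once. For real Lipschitz functions on $G$ this idea occurs in Pachl's work on ambitable groups \cite{Pa09}, from which we take Lemma \ref{pack}; the general case is open there too \cite{Pa26}. We carry out the construction for orbits of an arbitrary $G$-space and make it depend continuously on a point of $Y$.

\section{Preliminaries}

We refer to \cite{Br} for transformation groups and to \cite{En} for general topology.

A {\it $G$-space over $Y$} is a $G$-space $\Y$ with a continuous open surjection $p:\Y\to Y$ whose fibers are the orbits. This amounts to an identification of $\Y/G$ with $Y$. For $A\subset Y$, the restriction $p^{-1}(A)$ is a $G$-space over $A$. Since $p$ is open,
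\begin{equation}\label{cl}
p^{-1}(\Cl A)=\Cl p^{-1}(A).
\end{equation}

Let $\E$ be a $G$-space and $Y$ a Tychonoff space. A family $(E_y)_{y\in Y}$ of orbits of $\E$ is {\it lower semicontinuous} if $\{y: E_y\cap N\ne\emptyset\}$ is open for every open $N\subset\E$. In this case its {\it graph}
$$\{(y,u)\in Y\times\E: u\in E_y\}$$
is a $G$-space over $Y$, because its projection to $Y$ is open. Suppose that $\X$ is an invariant subspace of $\E$ with orbit space $X\subset Y$, and that $E_y=p^{-1}(y)$ for $y\in X$. Then the embedding $x\mapsto(p(x),x)$ makes the graph a solution of the PEA.

\begin{lem}\label{graph}
Let $\X$ be an invariant subspace of $\E$ whose orbit space $X$ is closed in a Tychonoff space $Y$. Suppose that a continuous map $\sigma:Y\to\E$ satisfies $p^{-1}(y)\subset\Cl(G\sigma(y))$ for all $y\in X$. Then the PEA has a solution contained in $Y\times\E$.
\end{lem}

\begin{proof}
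Put $E_y=p^{-1}(y)$ for $y\in X$ and $E_y=G\sigma(y)$ otherwise. Let $N\subset\E$ be open. The set $A=p(N\cap\X)$ is open in $X$ and, by hypothesis, lies in the open set $\sigma^{-1}(GN)$. Hence
$$\{y:E_y\cap N\neq\emptyset\}=\sigma^{-1}(GN)\setminus(X\setminus A)$$
is open in $Y$.
\end{proof}

The {\it cone} $\Con\X$ consists of the open subspace $(0,1]\times\X$ and a vertex $*$. Its points are written $[t,x]$, with $[0,x]=*$, and the sets $\{t<\varepsilon\}$ form a base at $*$. It is a $G$-space under $g[t,x]=[t,gx]$, and it is metrizable if $\X$ is.

By a {\it prenorm} we mean a continuous function $\|\cdot\|:G\to[0,\infty)$ with $\|e\|=0$, $\|g^{-1}\|=\|g\|$ and $\|gh\|\le\|g\|+\|h\|$. It defines a right-invariant pseudometric $d(g,h)=\|gh^{-1}\|$ and balls $B_r=\{g:\|g\|<r\}$. For any $r>0$ and any neighborhood $V$ of $e$, some prenorm has $B_r\subset V$ \cite[Section 3.3]{AT}. For a nonempty finite set $F\subset G$ put
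$$w_F(g)=\min\{1,\max\{0,2-d(g,F)\}\}.$$
This function is $1$-Lipschitz, equals $1$ on $B_1F$, and is positive exactly on $B_2F$.

We use Creede's description of semi-stratifiable spaces \cite{Cr}. A space $X$ is {\it semi-stratifiable} if its points have open neighborhoods $O_k(x)$, $k<\omega$, such that
\begin{equation}\label{semi}
x\in O_k(x_k)\ \text{for all }k\quad\Longrightarrow\quad x_k\to x.
\end{equation}

\section{Roomy groups}

\begin{defi}
A prenorm is {\it roomy} if $\cov(B_1)=\cov(B_8)$ and this cardinal is infinite. A group is {\it roomy} if it has such a prenorm. We say that $G$ {\it has width $\kappa$} if $\kappa$ is infinite and is the largest of the cardinals $\cov(V)$.
\end{defi}

\begin{prop}\label{roomy}
\begin{enumerate}
\item A group which is not precompact has a width if it is locally $\omega$-narrow or has density less than $\aleph_\omega$.
\item If $G$ has width $\kappa$, then every prenorm with sufficiently small $B_8$ is roomy and has $\cov(B_1)=\kappa$.
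\item A group with an unbounded prenorm, or with an open subgroup of infinite index, is roomy.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the first case choose a narrow neighborhood $V_0$ of $e$ with $\cov(V_0)$ infinite. Then $\cov(V)\le\aleph_0\cdot\cov(V_0)=\cov(V_0)$ for every $V$. In the second case the cardinals $\cov(V)$ do not exceed the density, so only finitely many infinite values occur.

(2) If $\cov(V_0)=\kappa$, then $\cov(V)=\kappa$ for every neighborhood $V\subset V_0$ of $e$.

(3) For an unbounded prenorm, the cardinals $\cov(B_r)$ are infinite and do not increase with $r$. They are therefore eventually constant, and we rescale the prenorm. For an open subgroup $H$, take the prenorm equal to $0$ on $H$ and to $8$ elsewhere.
\end{proof}

Given a roomy prenorm with $\cov(B_1)=\kappa$, we fix a set $P$ of cardinality $\kappa$ with $B_1P=G$. Let $\mathcal F$ be the set of nonempty finite subsets of $P$, directed by inclusion. The next lemma is contained in \cite[Lemmas 3.2 and 4.1]{Pa09}, and its first step goes back to Neumann and to Bouziad and Troallic \cite{BT}. We include the short proof.

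\begin{lem}\label{pack}
There are elements $a_{F,\xi}\in G$, for $F\in\mathcal F$ and $\xi<\kappa$, such that the sets $B_2Fa_{F,\xi}$ are pairwise disjoint.
\end{lem}

\begin{proof}
We claim that $TB_4Q\ne G$ whenever $T$ is finite and $|Q|<\kappa$. Otherwise take a counterexample with $|T|$ least. After a left translation we have $e\in T$; put $T'=T\setminus\{e\}$. Choose $g\notin B_8Q$. Then $B_4g$ misses $B_4Q$, so $B_4\subset T'B_4Qg^{-1}$. It follows that $G=T'B_4(Q\cup Qg^{-1}Q)$, contrary to minimality.

Now well-order $\mathcal F\times\kappa$ in type $\kappa$. At the stage $(F,\xi)$, the union $Q$ of the earlier sets $F'a_{F',\xi'}$ has cardinality less than $\kappa$. Choose $a_{F,\xi}\notin F^{-1}B_4Q$. Then $B_2Fa_{F,\xi}$ misses $B_2Q$.
\end{proof}

\section{The space of local orbits}

Fix a prenorm on $G$ and a $G$-space $\X$. We modify the usual embedding of $\X$ into a space of functions on $G$ by allowing functions which are equivariant only locally. Let $\E(\X)$ be the set of all maps
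$$u:G\to\Con\X,\qquad u(g)=[t_u(g),x_u(g)],$$
such that for all $v,g\in G$
\begin{enumerate}
\item[(E1)] $|t_u(vg)-t_u(g)|\le\|v\|$;
\item[(E2)] $x_u(vg)=v\,x_u(g)$ whenever $\|v\|<t_u(g)$.
\end{enumerate}
Both points in (E2) are defined, by (E1). Give $\E(\X)$ the topology of pointwise convergence and put $(hu)(g)=u(gh)$. This action preserves (E1) and (E2).

\begin{lem}\label{E}
The space $\E(\X)$ is a $G$-space, and $x\mapsto(g\mapsto[1,gx])$ is an equivariant embedding of $\X$ into it. If $Q$ is $d$-dense in $G$, then restriction to $Q$ is a topological embedding $\E(\X)\to(\Con\X)^Q$.
\end{lem}

\begin{proof}
The space is Tychonoff, being a subspace of $(\Con\X)^G$. For continuity of the action it suffices to show that $(g,u)\mapsto u(g)$ is jointly continuous. Let $u_\alpha\to u$ and $v_\alpha\to e$ be nets. By (E1), $t_{u_\alpha}(v_\alpha g)\to t_u(g)$. This is enough if $t_u(g)=0$. Otherwise $\|v_\alpha\|<t_{u_\alpha}(g)$ eventually, and then
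$$x_{u_\alpha}(v_\alpha g)=v_\alpha x_{u_\alpha}(g)\to x_u(g).$$

The given map of $\X$ is continuous and equivariant. Evaluation at $e$ gives its continuous inverse.

Finally, suppose that $u_\alpha(q)\to u(q)$ for all $q\in Q$, and let $g\in G$. By (E1), $t_{u_\alpha}(g)\to t_u(g)$. If $t_u(g)>0$, write $g=vq$ with $q\in Q$ and $\|v\|<t_u(g)/2$. Then $\|v\|<t_u(q)$, so eventually $x_{u_\alpha}(g)=vx_{u_\alpha}(q)$, and this tends to $vx_u(q)=x_u(g)$. Thus $u_\alpha\to u$. Applied to constant nets, this also shows that restriction is injective.
\end{proof}

We regard $\X$ as a subspace of $\E(\X)$.

\begin{lem}\label{Phi}
Suppose that the prenorm is roomy, with $\cov(B_1)=\kappa$. There is a continuous map $\Phi:(\Con\X)^\kappa\to\E(\X)$ such that $x\in\Cl(G\Phi(c))$ whenever some coordinate of $c$ equals $[1,x]$.
\end{lem}

\begin{proof}
Let $c=([t_\xi,x_\xi])_{\xi<\kappa}$. Using Lemma \ref{pack}, define $u=\Phi(c)$ by
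$$u(g)=\big[\,t_\xi\, w_F(ga_{F,\xi}^{-1}),\ ga_{F,\xi}^{-1}x_\xi\,\big]\qquad\text{for }g\in B_2Fa_{F,\xi},$$
and by $u(g)=*$ outside these sets.

The function $t_u$ is the supremum of the $1$-Lipschitz functions $g\mapsto t_\xi w_F(ga_{F,\xi}^{-1})$, which gives (E1). If $g\in B_2Fa_{F,\xi}$ and $\|v\|<t_u(g)$, then $w_F(vga_{F,\xi}^{-1})>0$. So $vg$ lies in the same set $B_2Fa_{F,\xi}$, and (E2) follows. For fixed $g$, the value $u(g)$ is constant or depends continuously on one coordinate of $c$. Hence $\Phi$ is continuous.

If $t_\xi=1$, then $(a_{F,\xi}u)(g)=[1,gx_\xi]$ for all $g\in B_1F$. Therefore the net $(a_{F,\xi}u)_{F\in\mathcal F}$ converges to $x_\xi$.
\end{proof}

When $\X$ is a point, $\E(\X)$ is the space $\LL$ of all $1$-Lipschitz functions $G\to[0,1]$. The constant function $\one$ is a fixed point of $\LL$. For a single factor, the last assertion of the next lemma is a case of \cite[Lemma 4.3]{Pa09}.

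\begin{lem}\label{dense}
Let $G$ have width $\kappa$. A product of at most $2^\kappa$ spaces $\LL$, formed with arbitrary prenorms, has density at most $\kappa$. For a roomy prenorm with $\cov(B_1)=\kappa$, the $G$-space $\LL^J$ has a dense orbit whenever $|J|\le2^\kappa$.
\end{lem}

\begin{proof}
For every prenorm, $G$ has a $d$-dense subset of cardinality at most $\kappa$. By Lemma \ref{E}, $\LL$ has weight at most $\kappa$. The first assertion now follows from the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En}.

Let $\{f^\xi:\xi<\kappa\}$ be dense in $\LL^J$. Define $u\in\LL^J$ by
$$u_j(g)=\sup_{F,\xi}\ \min\{w_F(ga_{F,\xi}^{-1}),\,f^\xi_j(ga_{F,\xi}^{-1})\}.$$
Then $a_{F,\xi}u_j=f_j^\xi$ on $B_1F$ for every $j$. Hence each $f^\xi$ lies in $\Cl(Gu)$.
\end{proof}

\section{Actions of precompact groups}

A precompact group $G$ is a dense subgroup of a compact group $K$ \cite[Section 3.7]{AT}. Extension of actions to the completion of the group is well known for $G$-Tychonoff spaces; see \cite{Me}. We need a version which does not assume this property and which keeps the orbit space unchanged.

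\begin{prop}\label{complete}
Let $G$ be dense in a compact group $K$, and let $\X$ be a $G$-space over a paracompact Hausdorff space $X$. Then there is a $K$-space $\widehat\X$ over $X$ and a $G$-equivariant embedding $\X\to\widehat\X$ over $X$. If $\X$ and $X$ are metrizable, then so is $\widehat\X$.
\end{prop}

\begin{proof}
Let $Z$ be the quotient of $K\times\X$ by the $G$-action $g(k,x)=(kg^{-1},gx)$. It need not be Hausdorff. Write $\langle k,x\rangle$ for the class of $(k,x)$ and $\langle W,O\rangle$ for the image of $W\times O$. The quotient map is open, so left multiplication defines a continuous action of $K$ on $Z$. The map $\langle k,x\rangle\mapsto p(x)$ is continuous and open, and its fibers are the $K$-orbits.

The map $j(x)=\langle e,x\rangle$ is continuous and $G$-equivariant, and $j^{-1}\langle W,O\rangle=(W\cap G)O$. For open $W$ and $O$ these sets form a base of $\X$. Thus $j$ induces the topology of $\X$.

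We claim that {\it if $z,z'\in Z$ have no disjoint neighborhoods, then every neighborhood of $z$ contains $z'$.} Such points lie over the same point of $X$. After a translation, $z=\langle e,x\rangle$ and $z'=\langle k,x\rangle$. Let $W\ni e$ and $O\ni x$ be open. Choose a symmetric open $W_1\ni e$ in $K$ and an open $O_1\ni x$ with
$$W_1\subset W,\qquad \Cl\big((W_1^3\cap G)O_1\big)\subset O,$$
and fix $g\in G\cap W_1k$. For every open $O_2$ with $x\in O_2\subset O_1$, the sets $\langle W_1,O_2\rangle$ and $\langle W_1k,O_2\rangle$ meet. This gives $x'\in O_2$ and $g'\in G\cap W_1^2k$ with $g'x'\in O_2$. Hence
$$gx'=(gg'^{-1})g'x'\in(W_1^3\cap G)O_1.$$
Since $O_2$ is arbitrary, $gx\in O$. So $z'=\langle kg^{-1},gx\rangle\in\langle W,O\rangle$, as claimed.

Obtain $\widehat\X$ from $Z$ by identifying points which have the same neighborhoods. By the claim, $\widehat\X$ is Hausdorff. All open sets of $Z$ are saturated, so the continuous action and the open projection to $X$ pass to $\widehat\X$. The map $\X\to\widehat\X$ still induces the topology of the Hausdorff space $\X$, so it is an embedding. Since $K$ is compact, $\widehat\X\to X$ is perfect. Thus $\widehat\X$ is paracompact, and in particular Tychonoff.

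Now let $\X$ and $X$ be metrizable. As $\X$ is dense in the regular space $\widehat\X$, its points have countable character in $\widehat\X$. Every $K$-orbit meets $\X$. It is therefore a first countable coset space of a compact group, and so is metrizable. Finally, a $K$-space with metrizable orbits and metrizable orbit space is metrizable (\cite{Pas}; see also \cite[Theorem 6.1]{An09}).
\end{proof}

\begin{prop}\label{pre}
Both assertions of Theorem \ref{AR} hold for precompact groups.
\end{prop}

\begin{proof}
Apply Theorem \ref{AR} to $\widehat\X$. We get a $K$-space $\hat p:\widehat\Y\to Y$ containing $\widehat\X$. Put $E_y=p^{-1}(y)\subset\X$ for $y\in X$. For $y\notin X$, let $E_y$ be any $G$-orbit in $\hat p^{-1}(y)$. Each $E_y$ is dense in $\hat p^{-1}(y)$, so $\{y:E_y\cap N\ne\emptyset\}=\hat p(N)$ for every open $N\subset\widehat\Y$. The family is therefore lower semicontinuous, and its graph is a solution. It is metrizable if $Y$ and $\widehat\Y$ are.
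\end{proof}

\section{Proof of Theorem \ref{closed}}

For roomy groups, hereditary paracompactness of $Y$ is not needed.

\begin{thm}\label{general}
Let $G$ be roomy, and let $\X$ be a $G$-space over a closed subset $X$ of a Tychonoff space $Y$. Suppose either that $X$ is separable, or that $X$ is semi-stratifiable and $Y$ is paracompact. Then the PEA has a solution contained in $Y\times\E(\X)$.
\end{thm}

\begin{proof}
We may assume that $X\neq\emptyset$. We shall find countably many continuous maps $c_n:Y\to\Con\X$ such that
\begin{equation}\label{mark}
y\in\Cl\{p(x): c_n(y)=[1,x]\text{ for some }n\}\qquad\text{for all }y\in X.
\end{equation}
If $X$ is separable, take constant maps $c_n=[1,x_n]$ with $\{p(x_n)\}$ dense in $X$.

In the other case let $O_k(\cdot)$ be as in \eqref{semi}. For each $k$, the sets $O_k(p(x))\cup(Y\setminus X)$, $x\in\X$, form an open cover of $Y$. It has an open refinement $\bigcup_{m<\omega}\mathcal W_{k,m}$ in which each family $\mathcal W_{k,m}$ is discrete. For $W\in\mathcal W_{k,m}$ choose $x_{k,W}\in\X$ with $W\cap X\subset O_k(p(x_{k,W}))$. Take a closed shrinking of the cover $\{\bigcup\mathcal W_{k,m}\}_{m<\omega}$ and apply Urysohn's lemma. This gives continuous functions $\psi_{k,m}:Y\to[0,1]$ which vanish outside $\bigcup\mathcal W_{k,m}$ and satisfy $\bigcup_m\psi_{k,m}^{-1}(1)=Y$. Put
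$$c_{k,m}(y)=[\psi_{k,m}(y),x_{k,W}]\qquad\text{for }y\in W\in\mathcal W_{k,m},$$
and $c_{k,m}(y)=*$ elsewhere. These maps are continuous. Given $y\in X$ and $k$, there is $m$ with $c_{k,m}(y)=[1,x_k]$ and $y\in O_k(p(x_k))$. By \eqref{semi}, $p(x_k)\to y$. This proves \eqref{mark}.

Use the $c_n$ as the first $\omega$ coordinates of a map $c:Y\to(\Con\X)^\kappa$, the other coordinates being $*$. Put $\sigma=\Phi\circ c$. For $y\in X$, the set $\X\cap\Cl(G\sigma(y))$ is closed and invariant in $\X$, so its image in $X$ is closed. By Lemma \ref{Phi} and \eqref{mark}, this image contains $y$. Thus $p^{-1}(y)\subset\Cl(G\sigma(y))$, and Lemma \ref{graph} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By Proposition \ref{pre} we may assume that $G$ is not precompact. By Proposition \ref{roomy} it has a width $\kappa$ and a roomy prenorm with $\cov(B_1)=\kappa$. Theorem \ref{general} gives (a) and (b). If $G$ is $\omega$-narrow, it has a countable $d$-dense subset. By Lemma \ref{E}, the space $Y\times\E(\X)$ is then metrizable whenever $\X$ and $Y$ are. This gives the last assertion.

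In case (c), embed $\X$ into a compact $G$-space $\mathbb B$. Each continuous $f:\mathbb B\to[0,1]$ defines a prenorm $\|g\|_f=\sup_{b\in\mathbb B}|f(gb)-f(b)|$. It also defines an equivariant map $x\mapsto(g\mapsto f(gx))$ of $\X$ into the corresponding space $\LL_f$. At most $2^{\aleph_0}$ functions $f$ suffice to generate the topology of $\X$. Thus $\X$ embeds equivariantly into a product $\K$ of at most $2^\kappa$ spaces $\LL_f$. By Lemma \ref{dense}, $\K$ has a dense subset $\{z_\xi:\xi<\kappa\}$. By Lemma \ref{Phi}, the orbit closure of $u=\Phi(([1,z_\xi])_{\xi<\kappa})$ in $\E(\K)$ contains $\K$. Apply Lemma \ref{graph} to the constant map $\sigma=u$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Sufficiency is Proposition \ref{pre}. It remains to construct diagrams without solutions.

\subsection{A dense diagram}
Let $M$ be a directed set without a largest element. Give $M$ the discrete topology and regard $\omega+1$ as a convergent sequence. Put
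$$Y_M=\big(M\times(\omega+1)\big)\cup\{\infty\},\qquad X_M=(M\times\omega)\cup\{\infty\}.$$
Here $M\times(\omega+1)$ is open, and the basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup\{(m,n):m\ge m_0,\ n\le\omega\}$. These are clopen, have metrizable complements, and have only $\infty$ in common. Hence $Y_M$ is Hausdorff and hereditarily paracompact. The set $X_M$ is dense in it.

\begin{lem}\label{obstruction}
Suppose that, for some prenorm, functions $u_m\in\LL$, $m\in M$, satisfy:
\begin{enumerate}
\item[(i)] for each finite $T\subset G$ and all sufficiently large $m$, the function $u_m$ equals $1$ on some right translate of $T$;
\item[(ii)] for each $m$ there is a finite $T_m\subset G$ such that $u_m$ has a zero in every right translate of $T_m$.
\end{enumerate}
Then there is a $G$-space $\X_M\subset X_M\times\LL$ over $X_M$ which does not extend over $Y_M$.
\end{lem}

\begin{proof}
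Put $E_\infty=E_{(m,2n)}=\{\one\}$ and $E_{(m,2n+1)}=Gu_m$. The only non-isolated point of $X_M$ is $\infty$, so this family is lower semicontinuous by (i). Let $\X_M$ be its graph.

Suppose that $\Y$ is a solution. By \eqref{cl}, the orbit over $(m,\omega)$ lies in the closure of the fixed points over $(m,2n)$, $n<\omega$. It is therefore a single fixed point $z_m$. Choose an open $N\subset\Y$ with
$$N\cap\X_M=\{(x,u)\in\X_M:u(e)>0\}.$$
The open set $p(N)$ contains $\infty$, so $z_m\in N$ for some $m$. As $z_m$ is fixed, $N'=\bigcap_{t\in T_m}t^{-1}N$ is a neighborhood of $z_m$. Hence $N'$ contains a point $((m,2n+1),au_m)$ with $a\in G$. Then $u_m(ta)=(tau_m)(e)>0$ for all $t\in T_m$, contrary to (ii).
\end{proof}

Let $G$ be any group which is not precompact. Choose a prenorm with $\cov(B_4)$ infinite. There is then an infinite set $S\subset G$ whose points are at mutual distances at least $4$. By right invariance of $d$,
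\begin{equation}\label{count}
Ta\not\subset B_2F\qquad\text{if }T\subset S,\ a\in G,\ F\text{ is finite and }|T|>|F|.
\end{equation}
Let $M$ be the set of nonempty finite subsets of $G$, and put $u_F=w_F$. Condition (i) is clear and (ii) follows from \eqref{count}. This proves the first assertion of Theorem \ref{main}.

\subsection{A closed diagram}
By Proposition \ref{roomy}(1), the next statement completes the proof of Theorem \ref{main}.

\begin{prop}
If $G$ has a width $\kappa$, then some closed admissible diagram has no solution.
\end{prop}

\begin{proof}
Fix a roomy prenorm with $\cov(B_1)=\kappa$. Put $\tau=(2^\kappa)^+$, and let $\lambda$ be a regular cardinal greater than both $\tau$ and $2^{|G|}$.

{\it The base.} Let $Y$ be the set of all transfinite sequences $s$ of elements of $\lambda$ whose length $\ell(s)$ is at most $\tau$. Let $X$ consist of those of length less than $\tau$. The basic sets are the singletons in $Y\setminus X$ and the sets
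$$U(s,\beta)=\{s\}\cup\{s'\in Y: s'\text{ properly extends }s,\ s'(\ell(s))\ge\beta\},\qquad s\in X,\ \beta<\lambda.$$
Any two basic sets are nested or disjoint, so they form a base of a topology. The sets $U(s,\beta)$ form a base at $s$, and $X$ is closed. Each of two distinct points has a basic neighborhood missing the other. Two such neighborhoods are not nested, so they are disjoint. Thus $Y$ is Hausdorff.

If $U(s,\beta)\subsetneq U(s',\beta')$, then $(\ell(s'),\beta')$ precedes $(\ell(s),\beta)$ lexicographically. So there is no infinite strictly increasing sequence of basic sets. Given a family of open sets, consider the basic sets contained in some member of the family. The maximal ones are pairwise disjoint and have the same union as the family. It follows that $Y$ is hereditarily paracompact.

{\it The action.} For $s\in X$ put
$$\K_s=\{u\in\LL^\lambda:u_i=\one\text{ for all }i\notin\ran s\}.$$
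Since $|\ran s|\le2^\kappa$, Lemma \ref{dense} gives an orbit $E_s$ dense in $\K_s$. If $s'\in X$ extends $s$, then $E_s\subset\K_{s'}=\Cl E_{s'}$. So the family $(E_s)_{s\in X}$ is lower semicontinuous. Let $\X$ be its graph. The orbit over the empty sequence is the single point $o=(\emptyset,(\one)_{i<\lambda})$.

{\it Open sets in a solution.} Suppose that $\Y$ is a solution. For $i<\lambda$, the set
$$C_i=\{(s,u)\in\X:u_i(e)\le1/2\}$$
is closed in $\X$ and misses $o$. By regularity of $\Y$ and continuity of the action, there are an open $N_i\ni o$ in $\Y$ and a symmetric neighborhood $V_i$ of $e$ such that
$$\Cl(V_i^2N_i)\cap C_i=\emptyset.$$
Choose $\beta_i<\lambda$ and an open neighborhood $O_i$ of $(\one)_{i<\lambda}$, depending only on a finite set $J_i$ of coordinates, with
$$\X\cap\big(U(\emptyset,\beta_i)\times O_i\big)\subset N_i.$$
One neighborhood $V$ occurs as $V_i$ for $\lambda$ indices $i$. From these indices we recursively choose a set $I$ of order type $\tau$ such that $j\notin J_i$ whenever $i<j$ are in $I$. Put $\beta=\sup_{i\in I}\beta_i<\lambda$, and for $i<j$ in $I$ put
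$$\Omega_{ij}=N_i\setminus\Cl(V^2N_j).$$

The open set $p(\Omega_{ij})$ contains every $s\in X$ with $s(0)=\beta$ and $j\in\ran s$. Indeed, consider the point of $\LL^\lambda$ whose $j$-th coordinate is the zero function and whose other coordinates are $\one$. It lies in $\K_s$ and in the open set $\{u\in O_i:u_j(e)<1/2\}$. This open set therefore contains some $u\in E_s$, and $(s,u)\in N_i\cap C_j\subset\Omega_{ij}$.

{\it An orbit meeting all these sets.} Enumerate the pairs $i<j$ from $I$ as $(i_\alpha,j_\alpha)$, $\alpha<\tau$. We construct an increasing chain of sequences $s_\alpha\in X$, starting with the one-term sequence $s_0=(\beta)$. At limit stages take unions; these lie in $X$ because $\tau$ is regular. Given $s_\alpha$, append $j_\alpha$ to it and call the result $s'$. We have just shown that $s'\in p(\Omega_{i_\alpha j_\alpha})$, so $U(s',\gamma)\subset p(\Omega_{i_\alpha j_\alpha})$ for some $\gamma$. Obtain $s_{\alpha+1}$ by appending $\gamma$ to $s'$. Every extension of $s_{\alpha+1}$ lies in $U(s',\gamma)$. Hence $y=\bigcup_{\alpha<\tau}s_\alpha\in Y$ belongs to all the sets $p(\Omega_{ij})$.

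{\it The contradiction.} Choose $z\in p^{-1}(y)$ and a set $Q$ with $VQ=G$ and $|Q|\le\kappa$. For $i\in I$ put
$$Q_i=\{q\in Q:qz\in VN_i\}.$$
Given $i<j$ in $I$, there are $v\in V$ and $q\in Q$ with $vqz\in\Omega_{ij}$. Since $vqz\in N_i$, we have $q\in Q_i$. Since $vqz\notin V^2N_j$, we have $q\notin Q_j$. Thus $Q$ has $\tau>2^\kappa$ distinct subsets, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{metric}}

We first show that the dense diagram can be taken over a countable compactum.

\begin{lem}\label{seq}
If $G$ is locally $\omega$-narrow and not precompact, then the hypotheses of Lemma \ref{obstruction} can be met with $M=\{1,2,\dots\}$.
\end{lem}

\begin{proof}
Let $\kappa$ be the width of $G$. Choose a roomy prenorm with $B_8$ narrow and $\cov(B_1)=\kappa$. Let $P$ be as in Section 3 and $S$ as in \eqref{count}. Let $T_m\subset S$ have $m+1$ points.

If $\kappa=\aleph_0$, take $u_m=w_{F_m}$, where $F_m$ consists of the first $m$ points of $P$. Then (i) holds because the sets $B_1F_m$ increase to $G$, and (ii) follows from \eqref{count}.

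Let $\kappa>\aleph_0$. Note that a product $AA'$ of narrow sets is narrow. Indeed, given a neighborhood $V$ of $e$, there are countable sets $C$ and $C_c$, $c\in C$, with $A\subset VC$ and $A'\subset c^{-1}Vc\,C_c$. Then $AA'\subset V^2\bigcup_c cC_c$. Also, fewer than $\kappa$ narrow sets cannot cover $G$, since $\cov(B_1)=\kappa$.

Fix $m$ and enumerate the $m$-point subsets of $P$ as $F_\alpha$, $\alpha<\kappa$. The sets $A_\alpha=T_m^{-1}B_2F_\alpha$ and their inverses are narrow. We can therefore choose recursively
$$a_\alpha\notin\bigcup_{\beta<\alpha}A_\alpha^{-1}A_\beta a_\beta.$$
The sets $A_\alpha a_\alpha$ are then pairwise disjoint. Put $u_m=\sup_\alpha w_{F_\alpha a_\alpha}$.

Every set of at most $m$ points lies in some $B_1F_\alpha$, which gives (i). Suppose that $u_m>0$ on $T_ma$. For each $t\in T_m$ there is $\alpha$ with $ta\in B_2F_\alpha a_\alpha$, and then $a\in A_\alpha a_\alpha$. So $\alpha$ does not depend on $t$, and $T_ma\subset B_2F_\alpha a_\alpha$. This contradicts \eqref{count} and proves (ii).
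\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Suppose that $X$ is closed in an open set $U\subset Y$. By Theorem \ref{closed}, a given $G$-space over $X$ extends to a $G$-space $p:\mathbb U\to U$. As in \cite[Lemma 6.2]{AR08}, we add fixed points over the complement. Choose a continuous function $t:Y\to[0,1]$ which is positive exactly on $U$. Define orbits in $\Con\mathbb U$ by
$$E_y=\{[t(y),z]:p(z)=y\}\quad(y\in U),\qquad E_y=\{*\}\quad(y\notin U).$$
This family is lower semicontinuous, because $p$ is open and $t$ is continuous. Over $U$ its graph is a copy of $\mathbb U$, so the graph is a solution. If $G$ is $\omega$-narrow and $\X$ is metrizable, we can take $\mathbb U$ metrizable, and then the graph is metrizable too.

Conversely, suppose that $X$ is not locally closed. Then $\Cl X\setminus X$ is not closed, so a sequence of distinct points $y_m\in\Cl X\setminus X$ converges to a point $x_\infty\in X$. Choose pairwise disjoint balls about the $y_m$ which miss $x_\infty$ and whose radii tend to $0$. In the $m$-th ball choose a sequence of distinct points of $X$ converging to $y_m$. This embeds the compact space $Y_M$, where $M=\{1,2,\dots\}$, into $Y$ so that $Y_M\cap X=X_M$. In particular, $X_M$ is closed in $X$.

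Take $\X_M$ from Lemmas \ref{obstruction} and \ref{seq}. By Theorem \ref{closed} it extends to a $G$-space $\X$ over $X$. If $G$ is $\omega$-narrow, then $\LL$ and $\X_M$ are metrizable, so $\X$ can be taken metrizable. An extension of $\X$ over $Y$ would restrict to an extension of $\X_M$ over $Y_M$, and there is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag1} S. M. Ageev, {\it Extensor properties of orbit spaces and the problem of continuation of an action}, Moscow Univ. Math. Bull. {\bf 49}:1 (1994), 11--16.

\bibitem{Ag2} S. M. Ageev, {\it On a problem of Zambakhidze and Smirnov}, Math. Notes {\bf 58} (1995), 679--684.

\bibitem{AR08} S. M. Ageev and D. Repov\v s, {\it On extending actions of groups}, preprint (2008), arXiv:0803.4130.

\bibitem{AR10} S. M. Ageev and D. Repov\v s, {\it On extending actions of groups}, Sb. Math. {\bf 201}:2 (2010), 159--182.

\bibitem{An09} S. A. Antonyan, {\it Proper actions of locally compact groups on equivariant absolute extensors}, Fund. Math. {\bf 205} (2009), 117--145.

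\bibitem{An23} S. A. Antonyan, {\it Extension properties of orbit spaces for proper actions revisited}, arXiv:2309.13491.

\bibitem{AT} A. Arhangel'skii and M. Tkachenko, {\it Topological Groups and Related Structures}, Atlantis Press, Paris, 2008.

\bibitem{BT} A. Bouziad and J.-P. Troallic, {\it A precompactness test for topological groups in the manner of Grothendieck}, Topology Proc. {\bf 31}:1 (2007), 19--30.

\bibitem{Br} G. Bredon, {\it Introduction to Compact Transformation Groups}, Academic Press, New York, 1972.

\bibitem{Cr} G. D. Creede, {\it Concerning semi-stratifiable spaces}, Pacific J. Math. {\bf 32} (1970), 47--54.

\bibitem{En} R. Engelking, {\it General Topology}, Heldermann, Berlin, 1989.

\bibitem{Me} M. Megrelishvili, {\it Equivariant completions}, Comment. Math. Univ. Carolin. {\bf 35} (1994), 539--547.

\bibitem{Pa09} J. Pachl, {\it Ambitable topological groups}, Topology Appl. {\bf 156} (2009), 2200--2208; arXiv:0803.3405.

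\bibitem{Pa26} J. Pachl, {\it Another ambitable group}, arXiv:2606.06000.

\bibitem{Pas} B. A. Pasynkov, {\it On spaces with a compact group of transformations}, Dokl. Akad. Nauk SSSR {\bf 231}:1 (1976), 39--42.

\bibitem{Vr} J. de Vries, {\it On the existence of $G$-compactifications}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 26} (1978), 275--280.

\end{thebibliography}
\end{document}
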